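\documentclass[11pt]{amsart}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumitem}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}[thm]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\mid}{\mathrel{|}\allowbreak}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\h}{ht}
\DeclareMathOperator{\p}{P}
\DeclareMathOperator{\add}{Add}
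\newcommand\s{\subseteq}
\newcommand\T{\mathcal T}
\newcommand\sq{\sqsubseteq}
\newcommand\br{\blacktriangleright}
\newcommand\VisL{\ensuremath{\mathsf V=\mathsf L}}
\newcommand\proxy{\p_{<}(\kappa,2,{\sq},\kappa)}

\title{Special powers without squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, in the presence of diamonds, which strongly inaccessible cardinals $\kappa$ carry Souslin trees with special powers:
\begin{itemize}
\item Suppose that $\diamondsuit(E^\kappa_\theta)$ holds for cofinally many regular $\theta<\kappa$, and let $n\ge1$. There is a $\kappa$-Souslin tree whose $n$-derived trees are Souslin and whose $(n+1)$-derived trees are special iff $\kappa$ is not Mahlo. No square principle is assumed.
\item In $\mathsf L$, the proxy principle $\proxy$ holds iff $\kappa$ is not Mahlo. This answers a question of Brodsky, Rinot and Yadai.
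\end{itemize}
We also show that $\diamondsuit(\omega_1)$ does not yield a perfectly normal $\aleph_1$-tree.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with how badly the Souslin property can fail in passing from one finite power of a tree to the next.
The square of a $\kappa$-Souslin tree is never Souslin. Off the diagonal, however, it may be Souslin, and it may also be special.
For a positive integer $n$, call a $\kappa$-Souslin tree \emph{$n$-critical} iff all of its $n$-derived trees are Souslin and all of its $(n+1)$-derived trees are special.\footnote{See Definitions \ref{derived} and \ref{special}.}

Souslin trees with special squares were constructed by Jensen and Johnsbr{\aa}ten \cite{JJ} at $\aleph_1$, and by Abraham, Shelah and Solovay \cite{ASS} at successors of singulars.
Krueger \cite{Kru} forced $n$-critical $\aleph_1$-trees, and Brodsky, Rinot and Yadai \cite[\S6]{BRY24} constructed $n$-critical trees at all successor cardinals from a proxy principle that holds in $\mathsf L$.
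The first examples of inaccessible height are due to the same authors \cite{BRY}.
They introduced a principle $\proxy$, which combines $\diamondsuit(\kappa)$ with a coherent $C$-sequence having small order-types and a strong hitting property.
They showed that it can be forced, and that it yields an $n$-critical $\kappa$-tree for every $n$.

Our first main result dispenses with the $C$-sequence. What remains is a supply of diamonds, under which the obvious necessary condition on $\kappa$ is also sufficient.

\begin{mainthm}\label{thma}
Suppose that $\kappa$ is strongly inaccessible, and that $\diamondsuit(E^\kappa_\theta)$ holds for cofinally many regular $\theta<\kappa$.
For every positive integer $n$, the following are equivalent:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\kappa$ is not Mahlo;
\item there exists an $n$-critical $\kappa$-Souslin tree.
\end{enumerate}
\end{mainthm}

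At a strongly inaccessible $\kappa$, the principle $\proxy$ implies both the diamond hypothesis and Clause~(1) (Proposition~\ref{weaker}).
The converse fails: Theorem~\ref{thma} applies after adding a single Cohen subset to any non-Mahlo strongly inaccessible, and it applies above a supercompact, where $\square(\kappa)$ fails (Corollary~\ref{cohen}).
To compare, the diamond-based constructions known to us of even a plain Souslin tree at an inaccessible use a nonreflecting stationary set or a square-like sequence; see \cite{Jen,BR21,HRY}.
We do not know whether $\diamondsuit(\kappa)$ alone suffices for Theorem~\ref{thma}, and our construction does not cover inaccessibles that are not strong limits.

Theorem~\ref{thma} and the successor case show that, in $\mathsf L$, $n$-critical trees exist at exactly those regular uncountable cardinals that are not Mahlo.
At the end of \cite[\S3]{BRY} it is asked whether the proxy principle itself holds at the non-Mahlo inaccessibles of $\mathsf L$. Our second main result gives an affirmative answer.

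\begin{mainthm}\label{thmb}
Suppose that $\kappa$ is strongly inaccessible.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\diamondsuit^*(\kappa)$ holds and there is a coherent $C$-sequence $\langle C_\alpha\mid\alpha<\kappa\rangle$ with $\otp(C_\alpha)<\alpha$ for club many $\alpha$, then $\proxy$ holds.
\item If \VisL, then $\proxy$ holds iff $\kappa$ is not Mahlo.
\end{enumerate}
\end{mainthm}

The other main theorem of \cite{BRY} uses $\diamondsuit^*(\omega_1)$ to construct an $\mathbb R$-embeddable almost-Souslin $\aleph_1$-tree whose interval topology is perfectly normal and has a square that is not countably metacompact.
It extends $\diamondsuit^*$-based constructions of Devlin and Shelah \cite{DS} and of Hanazawa (see \cite{Nyi}).
We show that there, in contrast, ordinary diamonds are not enough.

\begin{mainthm}\label{thmc}
It is consistent that $\diamondsuit(S)$ holds for every stationary $S\s\omega_1$, no $\mathbb R$-embeddable $\aleph_1$-tree is almost-Souslin, and no $\aleph_1$-tree is perfectly normal in its interval topology.
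\end{mainthm}

Let us explain what replaces coherence in the proof of Theorem~\ref{thma}.
In the constructions of \cite{BR17,BRY24,BRY}, all nodes of a limit level $\beta$ are built along one club $C_\beta$.
This is what allows tuples of nodes to be controlled, and coherence guarantees that the limits needed later are present.
Our levels must instead accommodate nodes built along unrelated clubs. We use three devices.
\begin{enumerate}[label=(\Roman*)]
\item Antichains are sealed along ladders whose points have cofinalities tending to the top. Any small set of ordinals extends to a small closed set that contains a tail of the ladder of each of its accumulation points. For reasons of cofinality, these tails are eventually isolated in it.
\item Each node has many independent \emph{tracks}. At level $\beta$, it is asked to follow a pattern $u_\beta$ on just one of them, so the demands of many levels can be met at once.
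\item The pattern is an additive secret-sharing scheme. Any $n$ nodes are unconstrained by the parity condition, whereas any $n+1$ nodes decode a short cofinal subset of $\beta$, whichever tracks they use.
\end{enumerate}
Acting at the nonaccumulation points of a club is taken from the microscopic approach of \cite{BR17,BR21}, and the use of points of large cofinality is familiar from Shelah's club guessing.

\subsection{Notation and conventions}
We write $E^\kappa_\theta:=\{\alpha<\kappa\mid\cf(\alpha)=\theta\}$, and define $E^\kappa_{>\theta}$ likewise.
For a set of ordinals $C$, $\acc(C):=\{\alpha\in C\mid\sup(C\cap\alpha)=\alpha>0\}$, $\nacc(C):=C\setminus\acc(C)$, and $C(\zeta)$ is the $\zeta^{\text{th}}$ element of $C$.
For $L\s\beta$, \emph{almost all} $\gamma\in L$ means all but a set bounded in $\beta$.
A statement holds \emph{near $\beta$} iff it holds at all sufficiently large $\epsilon<\beta$.

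\subsection{Organization of this paper}
Theorems \ref{thma}, \ref{thmb} and \ref{thmc} are proved in Sections \ref{seca}, \ref{secb} and \ref{secc}, respectively. The three proofs are independent of one another, except that the easy direction of Theorem~\ref{thmb}(2) is recorded in Proposition~\ref{weaker}.

\section{Theorem~\ref{thma}}\label{seca}
The trees of this section are downward-closed sets $T$ of transfinite sequences, ordered by inclusion.
We write $T_\alpha$ for the set of nodes with domain $\alpha$, and $T\restriction\alpha:=\bigcup_{\epsilon<\alpha}T_\epsilon$.

\begin{defn}\label{derived}
$T^m$ is the set of all injective $m$-tuples $\vec x$ of nodes from a single level of $T$, ordered coordinatewise.
That level is denoted by $\h(\vec x)$, and $\vec x\restriction\epsilon$ is the tuple of restrictions to $\epsilon$.
The notations $T^m_\alpha$ and $T^m\restriction\alpha$ refer to $\h$.
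An \emph{$m$-derived tree} of $T$ is a set of the form $T(\vec w):=\{\vec x\in T^m\mid\vec x\text{ is comparable with }\vec w\}$, for $\vec w\in T^m$.
\end{defn}

\begin{defn}[Todor\v{c}evi\'c, \cite{Tod}]\label{special}
A tree $U$ of height $\kappa$ is \emph{special} iff there is a map $r:U\rightarrow U$ that sends every non-minimal node strictly below itself, and each of whose fibers is a union of fewer than $\kappa$ antichains.
\end{defn}

The implication $(2)\Rightarrow(1)$ of Theorem~\ref{thma} is known. We recall the reason.

\begin{fact}[\cite{Tod}]
If $\kappa$ is strongly inaccessible and Mahlo, then no $\kappa$-tree is special.
\end{fact}
\begin{proof}
Given $r$ as above, find a regular uncountable $\alpha<\kappa$ such that the fiber of each node of height below $\alpha$ is a union of fewer than $\alpha$ antichains.
By Fodor's lemma, $r$ is constant on $\alpha$ many predecessors of any given node of height $\alpha$. This is a contradiction.
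\end{proof}

From here to the end of Subsection~\ref{souslin}, $\kappa$ is a strongly inaccessible cardinal that is not Mahlo, $\diamondsuit(E^\kappa_\theta)$ holds for cofinally many regular $\theta<\kappa$, and $n$ is a positive integer.

\subsection{Channels and rules}
A \emph{channel} is a pair $j=(\nu,i)$ with $\nu\in{}^{n+1}\kappa$ and $i\le n$.
Its \emph{rank} is $\max\{\nu(0),\ldots,\nu(n)\}$ and its \emph{track} is $\nu(i)$. Thus the rank is at least the track.
Let $J_\epsilon$ be the set of channels of rank less than $\epsilon$.

By recursion on $\alpha<\kappa$, define $\T_\alpha$ and $F_\alpha$ as follows:
\begin{itemize}
\item $\T_\alpha$ is the set of all sequences $t$ of length $\alpha$ such that $t(\epsilon)$ is a function from $J_\epsilon$ to $F_\epsilon$ for every $\epsilon<\alpha$;
\item $F_\alpha$ is the set of all functions from ${}^{n+1}\T_\alpha$ to $\mathbb Z/2\mathbb Z$.
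\end{itemize}
All these sets lie in $V_\kappa$. Our tree will be a subset of $\T:=\bigcup_{\alpha<\kappa}\T_\alpha$.
Fix a club $D\s\kappa$ consisting of singular cardinals $\beta$ such that $|V_\beta|=\beta$ and $\T_\epsilon\in V_\beta$ for all $\epsilon<\beta$.

\begin{defn}
A \emph{rule of length $\alpha$} is a sequence $s=\langle s_\epsilon\mid\epsilon<\alpha\rangle$ of functions $s_\epsilon:\T_\epsilon\times J_\epsilon\rightarrow F_\epsilon$. We write $s(x,j)$ for $s_{\dom(x)}(x,j)$.
\begin{itemize}
\item A node $t$ \emph{obeys $s$ on $j$ at $\epsilon$} iff $t(\epsilon)(j)=s(t\restriction\epsilon,j)$.
\item Rules $s$ and $s'$ \emph{agree on $j$ at $\epsilon$} iff $s(x,j)=s'(x,j)$ for all $x\in\T_\epsilon$.
\item A node $t$ \emph{almost obeys $s$ below $\beta$} iff there is an $\eta<\beta$ such that $t$ obeys $s$ on every channel outside $J_\eta$ at every $\epsilon<\beta$.
\item $s$ is \emph{even} iff for all $\epsilon<\alpha$, $\nu\in{}^{n+1}\epsilon$ and injective $\vec y\in{}^{n+1}\T_\epsilon$,
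\begin{equation}\label{parity}
\textstyle\sum_{i\le n}s(y_i,(\nu,i))(\vec y)=0.
\end{equation}
\end{itemize}
The first two notions hold vacuously when $j\notin J_\epsilon$. A tuple obeys a rule iff each of its coordinates does.
\end{defn}

As channels outside $J_\eta$ are present only at levels above $\eta$, almost obeying below $\beta$ depends only on what happens near $\beta$.

\begin{remark}\label{share}
Fix $\epsilon$, $\nu\in{}^{n+1}\epsilon$ and $n$ nodes of $\T_\epsilon$.
Any prescription of the values $s(x,(\nu,i))$ for these $n$ nodes $x$ and all $i\le n$ can be completed to the rest of $\T_\epsilon$ so that \eqref{parity} holds for all injective $\vec y$.
Indeed, each such $\vec y$ has a coordinate $y_i$ outside the $n$ nodes, and the bit $s(y_i,(\nu,i))(\vec y)$ occurs in no other equation.
\end{remark}

\subsection{Steep ladders}
\begin{defn}
A \emph{steep ladder} on $\beta\in D$ is a cofinal $L\s\beta$ of order-type $\cf(\beta)$ such that, for every $\theta<\beta$, almost all $\gamma\in L$ have cofinality greater than $\theta$.
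\end{defn}

A set $G\s\beta$ includes a steep ladder on $\beta$ iff $\sup\{\cf(\gamma)\mid\gamma\in G\}=\beta$.
So, if $G\s\kappa$ has elements of arbitrarily large cofinality, then $G\cap\beta$ includes a steep ladder on $\beta$ for club many $\beta$.

\begin{lemma}\label{guess}
There are a partition $\kappa=S_0\uplus S_1$ and sequences $\langle\Omega_\gamma\mid\gamma<\kappa\rangle$ and $\langle L^i_\beta\mid\beta\in D,\ i<2\rangle$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item each $L^i_\beta$ is either empty or a steep ladder on $\beta$ included in $S_i\cap D$;
\item for all $\Omega\s V_\kappa$, clubs $E\s\kappa$ and $i<2$, there are $\beta\in D$ of arbitrarily large cofinality such that
$\emptyset\neq L^i_\beta\s\{\gamma\in E\mid\Omega_\gamma=\Omega\cap V_\gamma\}$.
\end{enumerate}
In particular, $S_i\cap E$ has elements of arbitrarily large cofinality for every club $E$ and $i<2$.
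\end{lemma}
\begin{proof}
Combine the diamond sequences, which live on pairwise disjoint sets.
By coding, we get triples $(\Omega_\gamma,K_\gamma,i_\gamma)$, with $K_\gamma\s\gamma$ and $i_\gamma<2$, such that for all $\Omega$, $E$ and $i$ as in~(2), the set
$$G:=\{\gamma\in D\mid(\Omega_\gamma,K_\gamma,i_\gamma)=(\Omega\cap V_\gamma,E\cap\gamma,i)\}$$
is stationary in $E^\kappa_\theta$ for cofinally many $\theta$.
Let $S_i:=\{\gamma<\kappa\mid i_\gamma=i\}$. For $\beta\in D$, let
$$G_\beta:=\{\gamma\in D\cap K_\beta\mid(\Omega_\gamma,K_\gamma,i_\gamma)=(\Omega_\beta\cap V_\gamma,K_\beta\cap\gamma,i_\beta)\}.$$
If $G_\beta$ includes a steep ladder on $\beta$, let $L^{i_\beta}_\beta$ be one. All other $L^i_\beta$ are empty.
For $\beta\in G$ we have $G_\beta=G\cap E\cap\beta$, and $G\cap E\cap\beta$ includes a steep ladder for club many $\beta$. This gives~(2).
\end{proof}

Fix such objects. Put $L_\beta:=L^0_\beta\cup L^1_\beta$ for $\beta\in D$, and $L_\beta:=\emptyset$ otherwise.

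\begin{lemma}\label{skeleton}
Suppose that $\theta$ is an infinite cardinal, $\epsilon\le\alpha<\kappa$, and $\Gamma\s[\epsilon,\alpha]$ has size at most $\theta$.
Then there is a closed set $C$ of size at most $\theta$, with $\Gamma\cup\{\epsilon,\alpha\}\s C\s[\epsilon,\alpha]$, that contains almost all elements of $L_\beta$ for every $\beta\in\acc(C)$.
\end{lemma}
\begin{proof}
By induction on $\alpha$, for all $\epsilon$ and $\Gamma$. We may assume that $\epsilon<\alpha$ and $\epsilon\in\Gamma$. Let $\delta:=\sup(\Gamma\cap\alpha)$.

$\br$ If $\delta<\alpha$, apply the induction hypothesis to $\Gamma\cap\alpha\s[\epsilon,\delta]$, and add $\alpha$.

$\br$ Otherwise, let $B$ be the closure of $\Gamma$, so that $|B|\le\theta$ and $\alpha\in\acc(B)$.
Every $\beta\in\acc(B)$ has cofinality at most $\theta$, so $\Gamma':=\bigcup_{\beta\in\acc(B)}L_\beta$ has size at most $\theta$.
For consecutive elements $\gamma^-<\gamma$ of $B$, we have $\gamma<\alpha$, so the induction hypothesis provides a set $C_\gamma$ for $\Gamma'\cap[\gamma^-,\gamma]\s[\gamma^-,\gamma]$.
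Let $C$ be the union of $B$ and all the $C_\gamma$. It is closed and has size at most $\theta$.
Any $\beta\in\acc(C)$ lies either in some $\acc(C_\gamma)$, or in $\acc(B)$. In the latter case, $L_\beta\setminus\epsilon\s C$.
\end{proof}

\subsection{The construction}
We shall choose, by recursion on $\alpha<\kappa$, two rules $g_\alpha$ and $h_\alpha$ of length $\alpha$. We first describe the tree that they determine.

For $\beta\in D$, fix a cofinal $M_\beta\s\beta\setminus\cf(\beta)$ of order-type $\cf(\beta)$.
Let $u_\beta$ be the rule obtained from $g_\beta$ by adding $1$ to all bits $g_\beta(x,(\nu,0))(\vec y)$ with $\dom(x)\in M_\beta$.

\begin{defn}\label{thetree}
For $\beta\in D$, $t\in\T_\beta$ and $j\in J_\beta$, consider the following conditions:
\begin{itemize}[leftmargin=3.5em]
\item[(T1)$_j$] for almost all $\gamma\in L^0_\beta$, $t$ obeys $g_\gamma$ on $j$ near $\gamma$;
\item[(T2)] there is a $\xi<\beta$ such that, for each $j\in J_\beta$ of track $\xi$, $t$ obeys $u_\beta$ on $j$ near $\beta$;
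\item[(T3)] for almost all $\gamma\in L^1_\beta$, $t$ almost obeys $h_\gamma$ below $\gamma$.
\end{itemize}
$T$ is the set of all $t\in\T$ such that, for every $\beta\in D$ with $\beta\le\dom(t)$, the node $t\restriction\beta$ satisfies (T2), (T3), and (T1)$_j$ for all $j\in J_\beta$.
\end{defn}

\begin{defn}
Let $s$ be a rule of length $\alpha$.
\begin{itemize}
\item $s$ is \emph{tame} iff for all $\beta\in D\cap(\alpha+1)$ and $j\in J_\beta$, for almost all $\gamma\in L^0_\beta$, $s$ agrees with $g_\gamma$ on $j$ near $\gamma$.
\item $s$ is \emph{safe} iff for all $\beta\in D\cap(\alpha+1)$ and $t\in\T_\beta$:
\begin{enumerate}[label=(S\arabic*)]
\item for each $j\in J_\beta$, if $t$ obeys $s$ on $j$ near $\beta$, then $t$ satisfies (T1)$_j$;
\item if $t$ almost obeys $s$ below $\beta$, then $t$ satisfies (T2) and (T3).
\end{enumerate}
\end{itemize}
$\mathbb P_0$ is the set of even tame rules, and $\mathbb P_1$ is the set of safe rules.
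\end{defn}

We shall have $g_\alpha\in\mathbb P_0$ and $h_\alpha\in\mathbb P_1$.
There is no circularity: tameness in length $\alpha$ refers only to $\langle g_\gamma\mid\gamma<\alpha\rangle$, while $T_\alpha$ and safety in length $\alpha$ refer only to $\langle g_\gamma\mid\gamma\le\alpha\rangle$ and $\langle h_\gamma\mid\gamma<\alpha\rangle$.
Lemmas \ref{basic} and \ref{fusion} below apply as soon as the rules involved have been chosen.

Tameness at $\beta$ is checked one channel at a time, and depends only on the behavior near $\beta$.
Hence, a rule assembled from tame rules by using one of them on each channel, or by switching between them finitely often on each channel, is tame.
Note also that a tame rule satisfies (S1).

\begin{defn}
Let $i<2$, let $s\in\mathbb P_i$ have length $\epsilon\le\gamma$, and let $b$ be a tame rule of length at least $\gamma$.
A \emph{$b$-extension of $s$ to $\gamma$} is a rule $s'\in\mathbb P_i$ of length $\gamma$ that extends $s$ and, in case $i=1$, agrees with $b$ on $J_\epsilon$ throughout $[\epsilon,\gamma)$.
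In case $i=0$, the rule $b$ plays no role and need not be supplied.

The \emph{default} extension is defined on $[\epsilon,\gamma)$ as follows. For $i=0$, it is $g_\gamma$. For $i=1$, it is $b$ on $J_\epsilon$ and $h_\gamma$ on all other channels.
\end{defn}

A $b$-extension of a $b$-extension is again a $b$-extension.

\begin{lemma}\label{basic}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every $\beta\in D$, $u_\beta$ is tame.
\item The default extension is a $b$-extension.
\item Suppose that $\eta\le\epsilon\le\alpha$, $x\in T_\epsilon$, $b$ is tame and $s$ is safe, both of length at least $\alpha$.
Let $t\in\T_\alpha$ be the extension of $x$ that, throughout $[\epsilon,\alpha)$, obeys $b$ on $J_\eta$ and $s$ on all other channels. Then $t\in T$.
\item Suppose that $s$ is safe, $Z\s T$ is finite, and $s'$ is obtained from $s$ by changing values $s(x,j)$ only for nodes $x$ lying strictly below an element of $Z$. Then $s'$ is safe.
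\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\beta'\in D\cap(\beta+1)$. If $\beta'\le\cf(\beta)$, then $u_\beta\restriction\beta'=g_\beta\restriction\beta'$.
Otherwise, almost all $\gamma\in L^0_{\beta'}$ have cofinality greater than $|M_\beta|$, so that $u_\beta$ and $g_\beta$ agree near $\gamma$.

(2) This is clear for $i=0$. For $i=1$, let $\beta\in D\cap(\epsilon,\gamma]$.
On each channel, the extension agrees near $\beta$ with $b$ or with $h_\gamma$, which gives (S1).
A node that almost obeys it below $\beta$ almost obeys $h_\gamma$ below $\beta$, which gives (S2).

(3) For $\beta\in D\cap(\epsilon,\alpha]$, the node $t\restriction\beta$ obeys $b$ or $s$ on each channel near $\beta$, and it almost obeys $s$ below $\beta$.

(4) Let $\beta\in D$ and $t\in\T_\beta$. If $t$ is an initial segment of an element of $Z$, then $t\in T$, so the conclusions of (S1) and (S2) hold.
Otherwise, near $\beta$, no value $s(t\restriction\epsilon,j)$ was changed, and we appeal to the safety of $s$.
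\end{proof}

\begin{defn}
A rule \emph{meets} a set $\mathcal R\s\mathbb P_i$ iff one of its initial segments, possibly the rule itself, is in $\mathcal R$.
The set $\mathcal R$ is \emph{attainable at $\gamma$} iff for every $s\in\mathbb P_i$ of length less than $\gamma$ and every tame $b$ of length $\gamma$, some $b$-extension of $s$ to $\gamma$ meets $\mathcal R$.
\end{defn}

By using default extensions, a set that is attainable at cofinally many points below a limit ordinal $\gamma$ is attainable at $\gamma$.
The next lemma is where coherence would ordinarily be needed.

\begin{lemma}\label{fusion}
Suppose:
\begin{itemize}
\item $i<2$, $\alpha\in D$, and $\theta$ is a cardinal with $\cf(\alpha)\le\theta\le\epsilon<\alpha$;
\item $g_\gamma$ and $h_\gamma$ have been chosen for all $\gamma<\alpha$;
\item if $i=1$, then $g_\alpha$ has been chosen, and $b$ is a tame rule of length $\alpha$;
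\item $\Gamma\s S_{1-i}\cap E^\kappa_{>\theta}\cap(\epsilon,\alpha)$ has size at most $\theta$;
\item for each $\gamma\in\Gamma$, $\mathcal R_\gamma\s\mathbb P_i$ is attainable at $\gamma$.
\end{itemize}
Then every $s\in\mathbb P_i$ of length $\epsilon$ has a $b$-extension $s'$ to $\alpha$ such that $s'\restriction\gamma$ meets $\mathcal R_\gamma$ for all $\gamma\in\Gamma$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{skeleton} to the union of $\Gamma$ with a cofinal subset of $[\epsilon,\alpha)$ of size $\cf(\alpha)$. We obtain a set $C$ with $\alpha\in\acc(C)$.
As $|C|\le\theta$, all elements of $\Gamma$ are in $\nacc(C)$. Put $A:=\acc(C)\cap D$.

In case $i=1$, we first allocate tracks. Fix an injection $f:A\rightarrow\theta$, and for $\beta\in A$, let
$$Y_\beta:=\{\theta\cdot\zeta+f(\beta)\mid\zeta<\beta\}\setminus\epsilon.$$
As $\beta$ is a cardinal greater than $\theta$, $Y_\beta$ is a cofinal subset of $\beta$. These sets are pairwise disjoint.
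Obtain $b'$ from $b$ by replacing it with $u_\beta$ at all levels below $\beta$ on all channels whose track is in $Y_\beta$, for each $\beta\in A$.
Then $b'$ is tame by Lemma~\ref{basic}(1), and it agrees with $b$ on $J_\epsilon$.

For either value of $i$, we define an increasing sequence $\langle s^\gamma\mid\gamma\in C\rangle$ in $\mathbb P_i$, with $s^\gamma$ of length $\gamma$ and $s^\epsilon:=s$.
For consecutive elements $\gamma^-<\gamma$ of $C$, let $s^\gamma$ be a $b'$-extension of $s^{\gamma^-}$ to $\gamma$.
If $\gamma\in\Gamma$, we take one that meets $\mathcal R_\gamma$. Otherwise, we take the default one.
For $\beta\in\acc(C)$, let $s^\beta$ be the union of the earlier rules.

To see that $s^\beta\in\mathbb P_i$, only the requirement at $\beta$ itself needs checking, and only when $\beta\in A$.
Since $\theta<\beta$, almost all $\gamma\in L^i_\beta$ belong to $C\setminus\{\epsilon\}$ and have cofinality greater than $\theta$, and hence are successor elements of $C$.
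They lie in $S_i$, and so not in $\Gamma$. Therefore the default extension was used at almost all $\gamma\in L^i_\beta$.

$\br$ If $i=0$, then $s^\beta$ agrees with $g_\gamma$ near $\gamma$ for almost all $\gamma\in L^0_\beta$, as required.

$\br$ If $i=1$, then for every $j\in J_\beta$, $s^\beta$ agrees with $b'$ on $j$ from the first element of $C$ above the rank of $j$ onward. This gives (S1).
For (S2), suppose that $t\in\T_\beta$ obeys $s^\beta$ on all channels outside $J_\eta$, where $\eta<\beta$.
Pick $\xi\in Y_\beta\setminus\eta$. Every $j\in J_\beta$ of track $\xi$ lies outside $J_\eta$, and on it $s^\beta$ agrees near $\beta$ with $b'$, that is, with $u_\beta$. So (T2) holds.
For almost all $\gamma\in L^1_\beta$, we have $\gamma>\eta$, and $s^\beta\restriction\gamma$ agrees with $h_\gamma$ on all channels outside $J_{\gamma^-}$. So (T3) holds.

The rule $s':=s^\alpha$ is as sought.
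\end{proof}

\begin{defn}
Let $s$ be a rule of length $\alpha$, and let $\Omega$ be a set.
\begin{itemize}
\item $s$ \emph{anticipates} $\Omega$ iff every $\vec y\in T^n\restriction\alpha$ has an extension $\vec z\in\Omega\cap(T^n\restriction\alpha)$ that obeys $s$ on $J_{\h(\vec y)}$ throughout $[\h(\vec y),\h(\vec z))$.
\item $s$ \emph{enforces} $\Omega$ iff every $\vec t\in T^n_\alpha$ that almost obeys $s$ below $\alpha$ has a proper initial segment in $\Omega$.
\end{itemize}
\end{defn}

For $\alpha\in D$, both notions depend only on $\Omega\cap V_\alpha$.

We can now carry out the recursion. Let $g_0$ and $h_0$ be empty, and suppose that $\alpha>0$.

$\br$ If $\alpha\notin D$, then $\delta:=\sup(D\cap\alpha)$ is less than $\alpha$. Extend $g_\delta$ and $h_\delta$ by zeros to obtain $g_\alpha\in\mathbb P_0$ and $h_\alpha\in\mathbb P_1$.

$\br$ If $\alpha\in D$, apply Lemma~\ref{fusion} with $\Gamma:=\emptyset$, $\theta=\epsilon:=\cf(\alpha)$ and $s:=g_\epsilon$. It shows that $\mathbb P_0$ has an element of length $\alpha$.
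Let $g_\alpha$ be such an element, chosen to anticipate $\Omega_\alpha$ if possible.
The same lemma, with $s:=h_\epsilon$ and $b:=g_\alpha$, shows that $\mathbb P_1$ has an element of length $\alpha$.
Let $h_\alpha$ be such an element, chosen to enforce $\Omega_\alpha$ if possible.

This completes the construction.
By Lemma~\ref{basic}(3), every node of $T$ extends to every higher level. So $T$ and all of its derived trees are $\kappa$-trees.
Every immediate successor in $\T$ of a node of $T$ belongs to $T$, so these trees split above every node.

\subsection{The $(n+1)$-derived trees}
\begin{lemma}\label{isspecial}
Every $(n+1)$-derived tree of $T$ is special.
\end{lemma}
\begin{proof}
Let $\vec w\in T^{n+1}$ and $\delta:=\h(\vec w)$. Suppose that $\vec t\in T(\vec w)$ and $\beta:=\h(\vec t)$ is in $D\setminus(\delta+1)$.
For $i\le n$, let $\nu(i)<\beta$ be a track witnessing (T2) for $t_i$. The channel $(\nu,i)$ is in $J_\beta$ and has track $\nu(i)$.
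So we may pick $\epsilon<\beta$, greater than $\delta$, $\cf(\beta)$ and all the $\nu(i)$, such that each $t_i$ obeys $u_\beta$ on $(\nu,i)$ throughout $[\epsilon,\beta)$.
As $g_\beta$ is even, for every $\zeta\in[\epsilon,\beta)$,
\begin{equation}\label{decode}
\textstyle\sum_{i\le n}t_i(\zeta)(\nu,i)(\vec t\restriction\zeta)=1\iff\zeta\in M_\beta.
\end{equation}
Give $\vec t$ the label $(\nu,\epsilon,\cf(\beta))$, and put $r(\vec t):=\vec t\restriction\epsilon$.

Tuples with the same label form an antichain. Indeed, suppose that two of them are comparable and have levels $\beta<\beta'$.
By \eqref{decode}, $M_\beta\setminus\epsilon=M_{\beta'}\cap[\epsilon,\beta)$.
The left-hand side has order-type $\cf(\beta)$, while the right-hand side has order-type less than $\cf(\beta')=\cf(\beta)$. This is impossible.

If $\beta:=\h(\vec t)$ is greater than $\delta$ and not in $D$, put $r(\vec t):=\vec t\restriction\max\{\delta,\sup(D\cap\beta)\}$.
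Send the remaining elements of $T(\vec w)$, which are initial segments of $\vec w$, to the least of them.
The fiber of a tuple of level $\epsilon$ is covered by at most $|\epsilon|+\aleph_0$ label classes together with boundedly many levels.
\end{proof}

\subsection{The $n$-derived trees}\label{souslin}
We first strengthen Lemma~\ref{fusion} so as to meet $\alpha$ many sets below $\alpha$.

\begin{lemma}\label{diagonal}
Let $i<2$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose that $L\s S_{1-i}$ is a steep ladder on $\alpha\in D$, and $\mathcal R_\gamma\s\mathbb P_i$ is attainable at $\gamma$ for each $\gamma\in L$.
Then the set of $s\in\mathbb P_i$ of length $\alpha$ such that $s\restriction\gamma$ meets $\mathcal R_\gamma$ for almost all $\gamma\in L$ is attainable at $\alpha$.
\item For every club $E\s\kappa$, there is a club $E^*\s D$ with the following property.
Suppose that $\alpha\in E^*$, and for each $\iota<\alpha$, $\mathcal R_\iota\s\mathbb P_i$ is attainable at almost all $\gamma\in E\cap\alpha$.
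Then the set of $s\in\mathbb P_i$ of length $\alpha$ having a proper initial segment in each $\mathcal R_\iota$ is attainable at $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Extend the given rule by default to a length $\epsilon<\alpha$ with $\epsilon\ge\theta:=\cf(\alpha)$. Then apply Lemma~\ref{fusion} with $\Gamma:=(L\cap E^\kappa_{>\theta})\setminus(\epsilon+1)$.

(2) For $\theta<\kappa$, the set $Z_\theta:=E\cap D\cap S_{1-i}\cap E^\kappa_{>\theta}$ is cofinal in $\kappa$.
Let $E'$ be the club of all $\gamma\in D$ such that $\otp(Z_\theta\cap\gamma)=\gamma$ for all $\theta<\gamma$.
Let $E^*\s D$ be a club of ordinals $\alpha$ for which $E'\cap S_{1-i}\cap\alpha$ includes a steep ladder on $\alpha$.

Given $\alpha\in E^*$ and the sets $\mathcal R_\iota$, fix such a ladder $L$.
Pick $\rho_\iota<\alpha$ such that $\mathcal R_\iota$ is attainable at every point of $E\cap(\rho_\iota,\alpha)$.
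For $\gamma\in L$, let $\mathcal Q_\gamma$ be the set of rules in $\mathbb P_i$ that meet every $\mathcal R_\iota$ with $\iota,\rho_\iota<\cf(\gamma)$.
As $L$ is steep, by~(1) it suffices to show that $\mathcal Q_\gamma$ is attainable at $\gamma$.

Put $\theta:=\cf(\gamma)<\gamma$, and extend the given rule by default to a length $\epsilon\in[\theta,\gamma)$.
Let $\Gamma$ consist of the first $\theta$ elements of $Z_\theta$ above $\epsilon$. Then $\sup(\Gamma)$ is an element of $D\cap\gamma$ of cofinality $\theta$.
Assign the relevant sets $\mathcal R_\iota$ to distinct points of $\Gamma$, and assign $\mathbb P_i$ to any other points.
Apply Lemma~\ref{fusion} to reach $\sup(\Gamma)$, and then extend by default to $\gamma$.
\end{proof}

\begin{lemma}\label{seal}
Suppose that $O\s T^n$ is upward closed and that every element of $T^n$ has an extension in $O$.
Then $T^n_\beta\s O$ for cofinally many $\beta<\kappa$.
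\end{lemma}
\begin{proof}
We first deal with the rules $g_\alpha$, and then use them to deal with the rules $h_\alpha$.

\begin{claim}\label{c1}
For club many $\alpha<\kappa$, some element of $\mathbb P_0$ of length $\alpha$ anticipates $O$.
\end{claim}
\begin{proof}
Let $E$ be the club of all $\gamma\in D$ such that every element of $T^n\restriction\gamma$ has an extension in $O\cap(T^n\restriction\gamma)$.
For $\vec y\in T^n$ with $\eta:=\h(\vec y)$, let $\mathcal R_{\vec y}$ be the set of $s\in\mathbb P_0$, of any length $\zeta\ge\eta$, such that some $\vec z\in O\cap T^n_\zeta$ extends $\vec y$ and obeys $s$ on $J_\eta$ throughout $[\eta,\zeta)$.
As $|T^n\restriction\alpha|\le\alpha$ for $\alpha\in D$, by Lemma~\ref{diagonal}(2) it suffices to prove that $\mathcal R_{\vec y}$ is attainable at every $\gamma\in E$ above $\eta$.

Let $s\in\mathbb P_0$ have length $\epsilon<\gamma$. We may assume that $\epsilon\ge\eta$.
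By Lemma~\ref{basic}(3), extend $\vec y$ to a tuple in $T^n_\epsilon$ that obeys $s$ on $J_\eta$ throughout $[\eta,\epsilon)$. Extend it further to some $\vec z\in O\cap T^n_\gamma$.
Define an extension $s'$ of $s$ by treating each $\zeta\in[\epsilon,\gamma)$ and $\nu\in{}^{n+1}\zeta$ separately:
\begin{itemize}
\item if $\vec z$ obeys $g_\gamma$ at $\zeta$ on all of $(\nu,0),\ldots,(\nu,n)$, then let $s'$ agree with $g_\gamma$ at $\zeta$ on these channels;
\item otherwise, use Remark~\ref{share} to define $s'$ at $\zeta$ on these channels so that \eqref{parity} holds and $\vec z$ obeys $s'$.
\end{itemize}
Then $s'$ is even, and $\vec z$ obeys it throughout $[\epsilon,\gamma)$.

To see that $s'$ is tame, let $\beta\in D\cap(\epsilon,\gamma]$ and $\nu\in{}^{n+1}\beta$.
As $g_\gamma$ is tame and $\vec z\in T^n$, for almost all $\delta\in L^0_\beta$, on the finitely many channels $(\nu,i)$ and near $\delta$, the rule $g_\gamma$ agrees with $g_\delta$ and the tuple $\vec z$ obeys $g_\delta$.
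So the first case occurs near such a $\delta$, and $s'$ agrees with $g_\delta$ there. Thus $s'\in\mathcal R_{\vec y}$.
\end{proof}

The next claim says that tame constraints on boundedly many channels never prevent a tuple from entering $O$.

\begin{claim}\label{c2}
There is a club $E_1\s D$ with the following property.
If $\epsilon<\delta\in E_1$, $\vec y\in T^n_\epsilon$, and $b$ is a tame rule of length $\delta$,
then $\vec y$ has an extension $\vec z\in O\cap(T^n\restriction\delta)$ that obeys $b$ on $J_\epsilon$ throughout $[\epsilon,\h(\vec z))$.
\end{claim}
\begin{proof}
For each $\epsilon<\kappa$, Lemma~\ref{guess} and Claim~\ref{c1} provide $\beta=\beta(\epsilon)$ with $\cf(\beta)>\epsilon+\omega$ such that $L^0_\beta\neq\emptyset$ and $g_\gamma$ anticipates $O$ for every $\gamma\in L^0_\beta$.
Let $E_1$ consist of the elements of $D$ that are closed under $\epsilon\mapsto\beta(\epsilon)$.

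Given $\epsilon,\delta,\vec y,b$ as above, put $\beta:=\beta(\epsilon)$.
As $|J_\epsilon|<\cf(\beta)$ and $L^0_\beta$ is steep, there is a $\gamma\in L^0_\beta$ with $\cf(\gamma)>\epsilon+\omega$ such that, on each $j\in J_\epsilon$, $b$ agrees with $g_\gamma$ near $\gamma$.
As $|J_\epsilon|<\cf(\gamma)$, there is an $\epsilon'\in[\epsilon,\gamma)$ such that they agree on all of $J_\epsilon$ throughout $[\epsilon',\gamma)$.
By Lemma~\ref{basic}(3), extend $\vec y$ to $\vec y\,'\in T^n_{\epsilon'}$ while obeying $b$ on $J_\epsilon$.
Since $g_\gamma$ anticipates $O$, the tuple $\vec y\,'$ has an extension $\vec z\in O\cap(T^n\restriction\gamma)$ that obeys $g_\gamma$ on $J_{\epsilon'}$ from $\epsilon'$ on. It is as sought.
\end{proof}

For $\eta<\kappa$, let $\mathcal P_\eta$ be the set of safe rules $s$, of any length $\beta>\eta$, with the following property:
if $\vec t\in T^n_\beta$ obeys $s$ on all channels outside $J_\eta$, and $\vec t\restriction\eta$ is injective, then $\vec t\in O$.

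\begin{claim}\label{c3}
For every $\eta<\kappa$, $\mathcal P_\eta$ is attainable at cofinally many $\beta<\kappa$.
\end{claim}
\begin{proof}
Let $E_1^*$ be given by Lemma~\ref{diagonal}(2) for $E_1$ and $i=1$. For the moment, fix $\gamma\in E_1^*$ above $\eta$.
Suppose that $\vec y\in T^n$ and $\eta\le\h(\vec y)<\gamma$.
For a safe rule $s$ of length $\zeta\in[\h(\vec y),\gamma)$, let $\vec y[s]$ be the extension of $\vec y$ to level $\zeta$ that obeys $g_\gamma$ on $J_\eta$ and $s$ on all other channels, from $\h(\vec y)$ on.
By Lemma~\ref{basic}(3), $\vec y[s]\in T^n$. Let $\mathcal R_{\vec y}$ be the set of such rules $s$ for which $\vec y[s]\in O$.

We show that $\mathcal R_{\vec y}$ is attainable at every $\delta\in E_1\cap(\h(\vec y),\gamma)$.
Let $s$ be safe of length $\epsilon<\delta$, and let $b$ be tame of length $\delta$. We may assume that $\epsilon\ge\h(\vec y)$.
Let $b^*$ be the tame rule of length $\delta$ that is $g_\gamma$ on $J_\eta$ and $b$ elsewhere.
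By Claim~\ref{c2}, $\vec y[s]$ has an extension $\vec z\in O$, of level $\zeta<\delta$, that obeys $b^*$ on $J_\epsilon$ throughout $[\epsilon,\zeta)$.

Take the default $b$-extension of $s$ to $\delta$.
Change its values at the nodes $z_k\restriction\zeta'$, for $k<n$ and $\zeta'\in[\epsilon,\zeta)$, on the channels outside $J_\epsilon$, so that $\vec z$ obeys it there.
These nodes are pairwise distinct, so there is no conflict.
By Lemma~\ref{basic}(4), the resulting rule $s'$ is a $b$-extension of $s$.
Throughout $[\epsilon,\zeta)$, the tuple $\vec z$ obeys $g_\gamma$ on $J_\eta$. It obeys $s'$ on $J_\epsilon\setminus J_\eta$, where $s'$, $b$ and $b^*$ agree, and it obeys $s'$ outside $J_\epsilon$ by design.
Hence $\vec y[s'\restriction\zeta]=\vec z$, and $s'$ meets $\mathcal R_{\vec y}$.

Let $\mathcal Q_\gamma$ be the set of safe rules of length $\gamma$ that meet all of these sets $\mathcal R_{\vec y}$. By Lemma~\ref{diagonal}(2), $\mathcal Q_\gamma$ is attainable at $\gamma$.

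Now let $\gamma$ vary. By Lemma~\ref{guess}, there are cofinally many $\beta$ with $\cf(\beta)>\eta+\omega$ and $\emptyset\neq L^0_\beta\s E_1^*\setminus(\eta+1)$. Fix one.
As $L^0_\beta\s S_0$, by Lemma~\ref{diagonal}(1) it suffices to show that $s\in\mathcal P_\eta$ whenever $s$ is safe of length $\beta$ and $s\restriction\gamma\in\mathcal Q_\gamma$ for almost all $\gamma\in L^0_\beta$.

Let $\vec t$ be as in the definition of $\mathcal P_\eta$.
By (T1) and the two cofinality considerations used in Claim~\ref{c2}, there are $\gamma\in L^0_\beta$ and $\epsilon\in[\eta,\gamma)$ such that $s\restriction\gamma\in\mathcal Q_\gamma$ and $\vec t$ obeys $g_\gamma$ on all of $J_\eta$ throughout $[\epsilon,\gamma)$.
For this $\gamma$ and $\vec y:=\vec t\restriction\epsilon$, we have $\vec y[s\restriction\zeta]=\vec t\restriction\zeta$ for all $\zeta\in[\epsilon,\gamma)$.
One of these tuples is in $O$, and hence so is $\vec t$.
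\end{proof}

By Claim~\ref{c3}, there is a club $E_2$ of ordinals $\gamma$ at which $\mathcal P_\eta$ is attainable for every $\eta<\gamma$.
By Lemma~\ref{diagonal}(2), for club many $\alpha$ there is a safe rule $s$ of length $\alpha$ with a proper initial segment in each $\mathcal P_\eta$, $\eta<\alpha$.
Such an $s$ enforces $O$. Indeed, if $\vec t\in T^n_\alpha$ almost obeys $s$ below $\alpha$, then for a large enough $\eta<\alpha$, $\vec t\restriction\eta$ is injective and $\vec t$ obeys $s$ outside $J_\eta$.

Consequently, by Lemma~\ref{guess}, there are cofinally many $\beta$ such that $L^1_\beta\neq\emptyset$ and $h_\gamma$ enforces $O$ for every $\gamma\in L^1_\beta$.
Given such a $\beta$ and $\vec t\in T^n_\beta$, condition (T3) provides $\gamma\in L^1_\beta$ such that $\vec t\restriction\gamma$ is injective and almost obeys $h_\gamma$ below $\gamma$. Therefore $\vec t\in O$.
\end{proof}

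\begin{proof}[Proof of Theorem~\ref{thma}]
In view of Lemma~\ref{isspecial}, it remains to prove that $T$ and its $n$-derived trees are Souslin. As they split above every node, it suffices to bound their maximal antichains.

Let $A$ be a maximal antichain in $T(\vec w)$, where $\vec w\in T^n$.
Let $O$ consist of the tuples of level at least $\h(\vec w)$ that either extend an element of $A$ or do not extend $\vec w$.
By Lemma~\ref{seal}, $T^n_\beta\s O$ for some $\beta>\h(\vec w)$. Then $A$ has no element of level greater than $\beta$.

For a maximal antichain $A$ of $T$, argue likewise with the set of $\vec x\in T^n$ such that $x_0$ extends an element of $A$, noting that the infinite levels of $T$ have at least $n$ nodes.
\end{proof}

\subsection{Comparison with the proxy principle}
A \emph{$C$-sequence over $\kappa$} is a sequence $\vec C=\langle C_\alpha\mid\alpha<\kappa\rangle$ in which $C_\alpha$ is a closed subset of $\alpha$ with $\sup(C_\alpha)=\sup(\alpha)$.
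It is \emph{coherent} iff $C_\beta=C_\alpha\cap\beta$ whenever $\beta\in\acc(C_\alpha)$.

\begin{defn}[{\cite[\S3]{BRY}}]\label{proxydef}
$\proxy$ is the conjunction of $\diamondsuit(\kappa)$ with the existence of a coherent $C$-sequence over $\kappa$ such that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item for club many $\delta<\kappa$, $\otp(C_\alpha\cap\delta)<\delta$ for all $\alpha>\delta$;
\item for all cofinal subsets $\langle B_\iota\mid\iota<\kappa\rangle$ of $\kappa$, there are stationarily many $\alpha$ such that $\sup(\nacc(C_\alpha)\cap B_\iota)=\alpha$ for all $\iota<\alpha$.
\end{enumerate}
\end{defn}

\begin{fact}[Kunen; see the proof of {\cite[Theorem~II.7.14]{Kun}}]\label{kunen}
Suppose that $S\s\kappa$, that $|\mathcal A_\beta|\le|\beta|$ for all $\beta\in S$, and that for every $X\s\kappa$, stationarily many $\beta\in S$ satisfy $X\cap\beta\in\mathcal A_\beta$. Then $\diamondsuit(S)$ holds.
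\end{fact}

\begin{prop}\label{weaker}
Suppose that $\kappa$ is strongly inaccessible and $\proxy$ holds. Then $\kappa$ is not Mahlo, and $\diamondsuit(E^\kappa_\theta)$ holds for every infinite regular $\theta<\kappa$.
\end{prop}
\begin{proof}
Let $\vec C$ be a witness, and let $K$ be a club of strong limit cardinals as in Definition~\ref{proxydef}(1).
If $\alpha\in\acc(K)$ were regular, some $\delta\in K\cap\alpha$ would satisfy $\otp(C_\alpha\cap\delta)=\delta$. So $\kappa$ is not Mahlo.

Let $\langle A_\gamma\mid\gamma<\kappa\rangle$ witness $\diamondsuit(\kappa)$.
For $\beta\in K$ with $\otp(C_\beta)<\beta$, the family $\mathcal A_\beta:=\{\bigcup_{\gamma\in Y}A_\gamma\mid Y\s C_\beta\}$ has size less than $\beta$. Let $\mathcal A_\beta:=\emptyset$ for all other $\beta$.
Given $X\s\kappa$ and a club $E\s K$, split $G:=\{\gamma\in E\mid A_\gamma=X\cap\gamma\}$ into $\kappa$ many cofinal sets.
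By Definition~\ref{proxydef}(2), there is an $\alpha$ with $|C_\alpha\cap G|>\theta$.
The supremum $\beta$ of the first $\theta$ elements of $C_\alpha\cap G$ lies in $\acc(C_\alpha)\cap E\cap E^\kappa_\theta$.
By coherence, $\otp(C_\beta)<\beta$ and $X\cap\beta\in\mathcal A_\beta$. Now apply Fact~\ref{kunen}.
\end{proof}

\begin{cor}\label{cohen}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\kappa$ is strongly inaccessible and not Mahlo, then $\add(\kappa,1)$ forces that there is an $n$-critical $\kappa$-Souslin tree for every $n\ge1$.
\item Relative to a supercompact with a strongly inaccessible above it, it is consistent that such trees exist at a strongly inaccessible $\kappa$ at which $\square(\kappa)$ and $\proxy$ both fail.
\end{enumerate}
\end{cor}
\begin{proof}
(1) This forcing keeps $\kappa$ strongly inaccessible and non-Mahlo, and it adds $\diamondsuit(S)$ for every stationary $S\s\kappa$ of the ground model.

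(2) Make a supercompact $\lambda$ indestructible under $\lambda$-directed-closed forcing \cite{Lav}, and apply~(1) to the least strongly inaccessible $\kappa>\lambda$.
As $\lambda$ remains supercompact, $\square(\kappa)$ fails by Solovay's theorem.
By Definition~\ref{proxydef}(1), a witness to $\proxy$ has no thread, so it would be a $\square(\kappa)$-sequence.
\end{proof}

Diamonds at large cofinalities were needed in Claims \ref{c2} and \ref{c3}, to make infinitely many channels follow $g_\gamma$ at the same $\gamma$. This leaves the following open.

\begin{q}
Suppose that $\kappa$ is strongly inaccessible and not Mahlo. Does $\diamondsuit(\kappa)$ alone yield a $1$-critical $\kappa$-Souslin tree?
\end{q}

\section{Theorem~\ref{thmb}}\label{secb}
Throughout this section, $\kappa$ is strongly inaccessible.
We thin out the given $C$-sequence so that arbitrarily long blocks of it guess correctly, and then concatenate $\omega$ many blocks.
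Building diamond into a square goes back to Gray's thesis and to \cite{ASS}.
Inserting guessed points into the gaps of a club is a postprocessing step of the kind developed in \cite{BR19}.

\begin{thm}\label{proxythm}
Suppose that $\diamondsuit^*(\kappa)$ holds, and that $\vec C$ is a coherent $C$-sequence over $\kappa$ with $\otp(C_\alpha)<\alpha$ for club many $\alpha$. Then $\proxy$ holds.
\end{thm}
\begin{proof}
Write $o(\alpha):=\otp(C_\alpha)$. By coherence, $o(C_\alpha(\zeta))=\zeta$ for all $\zeta\in\acc(o(\alpha))$.
By Fodor's lemma, for every infinite regular $\theta<\kappa$, there is a $\xi$ of cofinality $\theta$ such that $o^{-1}\{\xi\}$ is stationary.
Fix such a $\xi^*$ for $\theta=\omega$, and put $S:=o^{-1}\{\xi^*\}\s E^\kappa_\omega$. By Fact~\ref{kunen}, $\diamondsuit(S)$ holds.

Using $\diamondsuit^*(\kappa)$, fix sets $A_{\gamma,i}$, for $\gamma,i<\kappa$, such that for every $X\s V_\kappa$ and club many $\gamma$, there is an $i<\gamma$ with $X\cap V_\gamma=A_{\gamma,i}$.

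\begin{claim}\label{blocks}
For every $\rho<\kappa$, there are $\xi<\kappa$ with $\cf(\xi)>\rho$, and a function $f$ from a cofinal subset of $\acc(\xi)\setminus(\rho+1)$ to $\kappa$, with the following property.
For every $X\s V_\kappa$ and every club $E\s\kappa$, there is an $\alpha$ with $o(\alpha)=\xi$ such that, for all $\zeta\in\dom(f)$, the ordinal $\gamma:=C_\alpha(\zeta)$ is in $E$ and
$$X\cap V_\gamma=\{x\mid(f,x)\in A_{\gamma,f(\zeta)}\}.$$
\end{claim}
\begin{proof}
Fix $\xi$ of uncountable cofinality greater than $\rho$ such that $o^{-1}\{\xi\}$ is stationary.
Suppose that every candidate $f$ has a counterexample $(X_f,E_f)$. Let $X$ be the set of all pairs $(f,x)$ with $f$ a candidate and $x\in X_f$.
Fix a club $E$ of limit ordinals $\gamma>\xi$ such that $\gamma\in E_f$ for every candidate $f\in V_\gamma$, and $X\cap V_\gamma=A_{\gamma,i(\gamma)}$ for some $i(\gamma)<\gamma$.
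Pick $\alpha\in\acc(E)$ with $o(\alpha)=\xi$.

As $\cf(\alpha)>\omega$ and $i$ is regressive on the club $E\cap\acc(C_\alpha)$ of $\alpha$, there is a $\mu\in(\xi,\alpha)$ such that
$$\Gamma:=\{\gamma\in E\cap\acc(C_\alpha)\mid i(\gamma)<\mu,\ \gamma>\mu+\omega,\ o(\gamma)>\rho\}$$
is cofinal in $\alpha$. Then $f:=\{(o(\gamma),i(\gamma))\mid\gamma\in\Gamma\}$ is a candidate, and $f\in V_\gamma$ for every $\gamma\in\Gamma$.
So every $\gamma\in\Gamma$ is in $E_f$ and satisfies $X_f\cap V_\gamma=\{x\mid(f,x)\in A_{\gamma,i(\gamma)}\}$. This contradicts the choice of $(X_f,E_f)$.
\end{proof}

Recursively, for $\tau<\kappa$, let $(\xi_\tau,f_\tau)$ be given by the claim for $\rho_\tau:=\sup(\{\xi^*\}\cup\{\xi_\sigma\mid\sigma<\tau\})$.
The domains of the $f_\tau$ are pairwise disjoint.
If $o(\gamma)\in\dom(f_\tau)$, put $A_\gamma:=\{x\mid(f_\tau,x)\in A_{\gamma,f_\tau(o(\gamma))}\}$. For all other $\gamma$, put $A_\gamma:=\emptyset$.

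Let $Y_\tau$ be the closure of $\dom(f_\tau)$ in $\xi_\tau$. Put $W_\tau:=\acc(Y_\tau)\cup\{\xi_\tau\}$ and $W:=\bigcup_{\tau<\kappa}W_\tau$.
For $\xi\in\acc(\kappa)\setminus\{\xi^*\}$, define a club $e_\xi$ in $\xi$ as follows.
\begin{itemize}[label=$\br$]
\item If $\xi\in W_\tau$, let $e_\xi:=Y_\tau\cap\xi$.
\item If $\xi=\rho_\tau$ for a nonzero limit $\tau$, let $e_\xi$ be the closure in $\xi$ of $\{\xi_\sigma+1\mid\sigma<\tau\}$.
\item Otherwise, $\delta:=\sup((W\cup\{\xi^*\})\cap\xi)$ is less than $\xi$, because each $W_\tau$ is a closed subset of $(\rho_\tau,\xi_\tau]$. Let $e_\xi$ be the interval $(\delta,\xi)$.
\end{itemize}
In each case, every $\zeta\in\acc(e_\xi)$ differs from $\xi^*$, falls under the same case as $\xi$, and satisfies $e_\zeta=e_\xi\cap\zeta$.

For $\alpha\in\acc(\kappa)\setminus S$, put $c_\alpha:=\{C_\alpha(\zeta)\mid\zeta\in e_{o(\alpha)}\}$, a club in $\alpha$. Let $Z:=o^{-1}[W]$. Then:
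\begin{enumerate}[label=(\roman*)]
\item if $\beta\in\acc(c_\alpha)$, then $\beta\notin S$, $c_\beta=c_\alpha\cap\beta$, and $\beta\in Z$ iff $\alpha\in Z$;
\item for all $X\s V_\kappa$, clubs $E\s\kappa$ and $\mu<\kappa$, there is a $\beta\in Z$ with $\otp(c_\beta)>\mu$ such that every $\gamma\in\nacc(c_\beta)$ is in $E$ and satisfies $A_\gamma=X\cap V_\gamma$.
\end{enumerate}
For (ii), use Claim~\ref{blocks} with a large enough $\tau$, noting that $\nacc(Y_\tau)\s\dom(f_\tau)$.

We now define the desired sequence $\langle C^\bullet_\alpha\mid\alpha<\kappa\rangle$. Let $C^\bullet_0:=\emptyset$ and $C^\bullet_{\alpha+1}:=\{\alpha\}$. For limit ordinals, there are three cases.

$\br$ If $\alpha\notin Z\cup S$, let $C^\bullet_\alpha:=c_\alpha$.

$\br$ If $\alpha\in Z$, obtain $c^+_\alpha$ from $c_\alpha$ by adding, for each $\iota<\otp(c_\alpha)$, the least $\delta$ with $c_\alpha(\iota)<\delta<c_\alpha(\iota+1)$ and $(\iota,\delta)\in A_{c_\alpha(\iota+1)}$, if there is one.
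If $A_{\min(c_\alpha)}$ contains exactly one ordinal $p$, and $p\in Z\cap\min(c_\alpha)$, let $C^\bullet_\alpha:=C^\bullet_p\cup\{p\}\cup c^+_\alpha$. Otherwise, let $C^\bullet_\alpha:=c^+_\alpha$.
By (i) and induction, every $\beta\in\acc(C^\bullet_\alpha)$ is in $Z$ and satisfies $C^\bullet_\beta=C^\bullet_\alpha\cap\beta$.

$\br$ If $\alpha\in S$, then $\diamondsuit(S)$ predicts a sequence $\langle B^\alpha_\iota\mid\iota<\alpha\rangle$ of subsets of $\alpha$. If possible, let $C^\bullet_\alpha$ be a club $C$ in $\alpha$ such that:
\begin{itemize}
\item every $\beta\in\acc(C)$ is in $Z$ and satisfies $C^\bullet_\beta=C\cap\beta$;
\item $\sup(\nacc(C)\cap B^\alpha_\iota)=\alpha$ for all $\iota<\alpha$.
\end{itemize}
Otherwise, let $C^\bullet_\alpha$ be a cofinal subset of $\alpha$ of order-type $\omega$.

This sequence is coherent, and no $\acc(C^\bullet_\alpha)$ meets $S$.
To verify Definition~\ref{proxydef}(1), let $\delta$ be an uncountable cardinal with $o(\delta)<\delta$, and let $\alpha>\delta$.
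Either $C^\bullet_\alpha\cap\delta$ is bounded in $\delta$, or $\delta\notin S$ and $C^\bullet_\alpha\cap\delta=C^\bullet_\delta$.
In the latter case, this set is the union of a bounded set and a set of size at most $|o(\delta)|$. In both cases, its order-type is less than $\delta$.

To verify Definition~\ref{proxydef}(2), let $\langle B_\iota\mid\iota<\kappa\rangle$ be given.
For $p\in Z$ and $\mu<\kappa$, apply (ii) to $X:=\{p\}\cup\{(\iota,\delta)\mid\iota<\kappa,\ \delta\in B_\iota\}$ and to the club of limit ordinals above $p$ and $\mu$ that are limit points of $B_\iota$ for every $\iota<\mu$.
We obtain $\beta(p,\mu)\in Z$ above $\mu$ such that $C^\bullet_{\beta(p,\mu)}$ end-extends $C^\bullet_p\cup\{p\}$ and has a nonaccumulation point in $B_\iota\setminus\mu$ for every $\iota<\mu$.

Stationarily many $\alpha\in S$ lie above $\min(Z)$, are closed under $(p,\mu)\mapsto\beta(p,\mu)$, and satisfy $B^\alpha_\iota=B_\iota\cap\alpha$ for all $\iota<\alpha$.
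Given such an $\alpha$, let $\langle\mu_k\mid k<\omega\rangle$ increase to $\alpha$. Put $p_0:=\min(Z)$ and $p_{k+1}:=\beta(p_k,\mu_k)$.
Then $\bigcup_{k<\omega}C^\bullet_{p_k}$ satisfies both requirements of the third case, and hence so does $C^\bullet_\alpha$.
\end{proof}

\begin{fact}[Jensen, Kunen; see {\cite[Chapters VI and VII]{Dev}}]\label{inL}
Assume \VisL.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\diamondsuit^*(\kappa)$ holds for every regular uncountable $\kappa$ that is not ineffable.
\item There is an assignment of a club $G_\alpha\s\alpha$ of order-type less than $\alpha$ to each singular limit ordinal $\alpha$, such that every $\beta\in\acc(G_\alpha)$ is singular and satisfies $G_\beta=G_\alpha\cap\beta$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thmb}]
Clause~(1) is Theorem~\ref{proxythm}, and the forward implication of Clause~(2) follows from Proposition~\ref{weaker}.
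So assume that \VisL\ and that $\kappa$ is not Mahlo. Then $\diamondsuit^*(\kappa)$ holds. Fix a club $K\s\kappa$ of singular cardinals, and define $C_\alpha$ for $\alpha\in\acc(\kappa)$ as follows.
\begin{itemize}[label=$\br$]
\item If $\alpha\in\acc(K)$ and $G_\alpha\cap K$ is cofinal in $\alpha$, let $C_\alpha:=G_\alpha\cap K$.
\item For any other $\alpha\in\acc(K)$, we have $\cf(\alpha)=\omega$. Let $C_\alpha$ be cofinal of order-type $\omega$.
\item If $\alpha\notin\acc(K)$, let $C_\alpha$ be the interval $(\sup(K\cap\alpha),\alpha)$.
\end{itemize}
This yields a coherent $C$-sequence with $\otp(C_\alpha)<\alpha$ for all $\alpha\in\acc(K)$, so Clause~(1) applies.
\end{proof}

\section{Theorem~\ref{thmc}}\label{secc}
Recall that a tree is \emph{$\mathbb R$-embeddable} iff it admits a strictly increasing map into the reals.
An $\aleph_1$-tree is \emph{almost-Souslin} iff the set of heights of each of its antichains is nonstationary.
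In this section, $t\restriction\beta$ denotes the predecessor of $t$ of height $\beta$.

\begin{lemma}\label{antichain}
If $T$ is an $\mathbb R$-embeddable $\aleph_1$-tree, then $\add(\omega_1,1)$ forces that $T$ is not almost-Souslin.
\end{lemma}
\begin{proof}
Fix a strictly increasing $c:T\rightarrow\mathbb R$. We force with ${}^{<\omega_1}\mathbb Q$, which adds a function $G:\omega_1\rightarrow\mathbb Q$.
For $t\in T$, put $\beta_0(t):=0$, and let $\beta_{k+1}(t)$ be the least $\beta$ such that $\beta_k(t)<\beta<\h(t)$ and $c(t\restriction\beta)>G(\beta_k(t))$, if there is one.
Let $A$ be the set of all $t$ for which every $\beta_k(t)$ is defined and $\sup_{k<\omega}\beta_k(t)=\h(t)$.
Comparable elements of $A$ produce the same sequence, so $A$ is an antichain.

Suppose that the lemma fails. By weak homogeneity, the empty condition forces that $T$ is almost-Souslin.
So there is a name $\dot C$ that it forces to be a club containing no height of an element of $\dot A$.
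Take a countable elementary submodel $\mathcal M$ of a large enough $H_\chi$ containing these objects, and put $\delta:=\mathcal M\cap\omega_1$.
Pick $t\in T$ of height $\delta$, and let $r:=\sup_{\beta<\delta}c(t\restriction\beta)$. This supremum is finite and is not attained.
Let $\langle\mathcal D_k\mid k<\omega\rangle$ list the dense open sets in $\mathcal M$.

We construct conditions $p_k\in\mathcal M$, each extending the previous one, such that $p_k$ forces $\beta_k(t)=\dom(p_k)$ and $p_{k+1}\in\mathcal D_k$. Let $p_0:=\emptyset$.
Given $p_k$, choose in $\mathcal M$ a sequence $\langle p^q\mid q\in\mathbb Q\rangle$ of elements of $\mathcal D_k$ such that $p^q$ extends $p_k{}^\smallfrown\langle q\rangle$.
Then $\gamma:=\sup_{q\in\mathbb Q}\dom(p^q)$ is less than $\delta$.
Only now, pick a rational $q$ with $c(t\restriction\gamma)<q<r$.
The least $\beta$ with $c(t\restriction\beta)>q$ lies in $(\gamma,\delta)$. Let $p_{k+1}$ be the extension of $p^q$ by zeros to domain $\beta$. It is as required.

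By genericity over $\mathcal M$, the condition $\bigcup_{k<\omega}p_k$ has domain $\delta$ and forces that $\delta\in\dot C$. By construction, it forces that $t\in\dot A$. This is a contradiction.
\end{proof}

\begin{fact}\label{topology}
Let $T$ be an $\aleph_1$-tree with the interval topology.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If every closed subset of $T$ is a $G_\delta$, then $T$ is $\mathbb R$-embeddable \textup{(see \cite{Nyi} and \cite[\S1]{BRY})}.
\item If $\diamondsuit(S)$ holds for every stationary $S\s\omega_1$ and $T$ is a normal space, then $T$ is almost-Souslin \textup{(by the proof of \cite[Theorem~4.2]{DS}; see \cite[\S2]{BRY})}.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thmc}]
Force with $\add(\omega_1,\omega_2)$ over a model of the continuum hypothesis.
By the $\aleph_2$-chain condition, every subset of $\omega_1$ appears in an intermediate extension.
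Over that model, the final one is obtained by $\add(\omega_1,1)$ followed by a countably closed forcing.

Let $S\s\omega_1$ be stationary. The first of these two steps adds $\diamondsuit(S)$, and the second preserves it.
Next, let $T$ be an $\aleph_1$-tree with a strictly increasing map into the reals. This pair is coded by a subset of $\omega_1$.
By Lemma~\ref{antichain}, the first step adds an antichain of $T$ with a stationary set of heights, and the second step preserves stationarity.
So no $\mathbb R$-embeddable $\aleph_1$-tree is almost-Souslin. By Fact~\ref{topology}, no $\aleph_1$-tree is perfectly normal.
\end{proof}

\end{document}
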